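\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\G}{\mathcal{G}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\LimInf}{\mathsf{LimInf}}
\newcommand{\LimSup}{\mathsf{LimSup}}
\newcommand{\MPInf}{\mathsf{InfMP}}
\newcommand{\MPSup}{\mathsf{SupMP}}
\newcommand{\Disc}{\mathsf{Disc}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\conv}{conv}

\title{Secure Equilibria in Multi-Player Weighted Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study secure equilibria in turn-based games on weighted graphs with any number of players. We prove that they always exist in mean-payoff games, which was previously known for two players. More generally, we let each player have his own measure among inf, sup, lim inf, lim sup, the two mean payoffs and discounted sums, and we determine exactly which combinations guarantee existence. When all players use the same mean payoff, we construct a secure equilibrium in polynomial time, although infinite memory may be needed from three players on. Finally, we show that the constrained existence problem is $\NP$-complete for the lim sup mean payoff, $\Sigma_2^{\mathsf P}$-complete for the lim inf mean payoff, and undecidable when both occur in one game.
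\end{abstract}

\section{Introduction}

A system made of several components, each with its own goal, can be modelled as a non zero-sum game on a graph. A Nash equilibrium of this game is a behaviour from which no component gains by departing. As a contract between components it is fragile, because one of them may be able to harm the others at no cost to itself. The \emph{secure equilibria} of Chatterjee, Henzinger and Jurdzi\'nski~\cite{CHJ06} exclude this possibility.

Bruy\`ere, Meunier and Raskin~\cite{BMR14} proved that two-player weighted games have finite-memory secure equilibria for seven classical measures. They also showed how to compute one and, except for discounted sums, how to decide whether there is one with a payoff between given thresholds. De Pril, Flesch, Kuipers, Schoenmakers and Vrieze~\cite{DFKSV14} obtained existence for any number of players when all payoff functions are continuous, or all are Borel with finite range. This covers five of the seven measures. The two mean payoffs are discontinuous and have infinite range, and to our knowledge existence was open for them with three or more players.

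\paragraph{Contributions.}
We treat the three problems of~\cite{BMR14} for any number of players.
(1)~We prove that secure equilibria exist in all mean-payoff games. In fact we allow the players to use different measures, and we characterize the sets of measures for which existence is guaranteed.
(2)~When all players use the same mean payoff, we reduce the construction of a secure equilibrium to polynomially many zero-sum mean-payoff games. The bound $|V|+2$ on memory from~\cite{BMR14} becomes $|V|+n$ for $n$ players and the lim sup mean payoff. For the lim inf mean payoff, no finite bound holds when $n\ge3$.
(3)~We determine the complexity of constrained existence for each mean payoff, and we prove undecidability for their combination.

\paragraph{Related work.}
The method of~\cite{BMR14} rests on positional optimal strategies in lexicographic games. We adapt it for the lim sup mean payoff, but Example~\ref{ex:memory} shows that it cannot work in general. From~\cite{DFKSV14} we take the idea of breaking ties by the sum of all payoffs, and Proposition~\ref{prop:usc} adapts the elimination procedure of that paper. Le Roux and Pauly~\cite{LP} derive several kinds of equilibria, including secure ones, from determinacy assumptions. Constrained existence was studied by Mizuno, Takata and Seki~\cite{MTS25} for secure equilibria with $\omega$-regular objectives, and by Ummels and Wojtczak~\cite{UW11} for Nash equilibria with mean payoffs.

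Our zero-sum tools build on the edge induction of Gimbert and Zielonka~\cite{GZ05} and Kopczy\'nski~\cite{Kop06}, and on work on multi-dimensional mean payoffs~\cite{ADMW09,VR11,VCDHRR15}. Our hardness proofs reuse gadgets from~\cite{UW11,VCDHRR15}. Velner~\cite{Vel15} proved that games with arbitrary Boolean combinations of mean-payoff conditions are undecidable. We borrow the idea of his reset and blame gadgets, but we need a different reduction because a secure equilibrium only gives rise to very special combinations. Finally, recent preprints solve zero-sum mean-payoff games in polynomial time; see Comin~\cite{Com26}, who credits the first such bound to OpenAI. We use this only to remove the oracle from Theorem~\ref{thm:construct}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} gives the definitions and the main theorems. Section~\ref{sec:tools} contains the results on zero-sum games that we need. Sections~\ref{sec:exist}, \ref{sec:construct} and~\ref{sec:constrained} deal with existence, construction and constrained existence. Section~\ref{sec:conclusion} lists what remains open.

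\section{Weighted Games and Studied Problems}\label{sec:prelim}

\subsection{Weighted Games}

A \emph{weighted game} $\G$ with $n\ge2$ players has a finite directed graph $(V,E)$ in which every vertex has a successor, a partition $V_1,\dots,V_n$ of $V$, and a weight function $r=(r_1,\dots,r_n):E\to\IQ^n$. A \emph{play} is an infinite path $\rho=\rho_0\rho_1\dots$, and a \emph{history} is a finite path. Player $i$ chooses the successor at the vertices of $V_i$. His payoff $f_i(\rho)$ is obtained by applying his \emph{measure} to the sequence $w_k=r_i(\rho_k,\rho_{k+1})$. The measures are
\begin{gather*}
\Inf=\inf_k w_k,\quad \Sup=\sup_k w_k,\quad \LimInf=\liminf_k w_k,\quad \LimSup=\limsup_k w_k,\\
\MPInf=\liminf_t \frac1t\sum_{k<t}w_k,\qquad \MPSup=\limsup_t \frac1t\sum_{k<t}w_k,
\end{gather*}
and the discounted sums $\Disc^\lambda=(1-\lambda)\sum_k\lambda^kw_k$ with $0<\lambda<1$. Different players may have different measures. The \emph{payoff} of $\rho$ is the vector $(f_1(\rho),\dots,f_n(\rho))$. We call $\LimInf$, $\LimSup$, $\MPInf$ and $\MPSup$ the \emph{tail measures}. They do not depend on finite prefixes.

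A \emph{strategy} of player $i$ selects a successor after each history ending in $V_i$. It is \emph{positional} if it depends only on the last vertex. It has \emph{memory $m$} if it is computed by a Mealy machine with $m$ states that reads the vertices of the history. Given an initial vertex $v_0$, a \emph{profile} of strategies, one per player, determines a play called its \emph{outcome}. The \emph{coalition} against $i$ consists of all the other players, acting as one.

\subsection{Equilibria}

Vectors are compared by $\le$ componentwise. For $x,y\in\IR^n$, let
\[
x\prec_i y\quad\text{iff}\quad x_i<y_i,\ \text{ or }\ x_i=y_i,\ y\le x\text{ and }y\ne x .
\]

\begin{definition}[\cite{CHJ06,DFKSV14}]
A profile whose outcome has payoff $z$ is a \emph{secure equilibrium} if no player $i$ can obtain a payoff $y$ with $z\prec_i y$ by changing his own strategy alone.
\end{definition}

For $n=2$ this is the notion of~\cite{BMR14}. We say that the coalition \emph{holds $i$ to $z$} from a vertex $v$ if it has a strategy from $v$ under which no play has a payoff $y$ with $z\prec_i y$.

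\begin{lemma}\label{lem:outcome}
Suppose that all measures are tail measures. A play with payoff $z$ is the outcome of a secure equilibrium if and only if, for every $i$, the coalition holds $i$ to $z$ from every vertex of the play.
\end{lemma}

\begin{proof}
The strategies of an equilibrium, taken after a prefix of its outcome, hold $i$ to $z$. Conversely, let everyone follow the play, and let the coalition hold the first deviator to $z$ from the vertex at which he deviates.\qed
\end{proof}

\begin{example}\label{ex:memory}
Three players use $\MPInf$, and player~1 owns both vertices $v_0,v_1$. The loops on $v_0$ and $v_1$ have weights $(0,1,0)$ and $(0,0,1)$, and the two edges between them have weight $(0,1,1)$. A finite-memory profile has an ultimately periodic outcome, whose payoff $z$ satisfies $z\ge0$ and $z_2+z_3\ge1$. By using the two loops alternately for rapidly growing durations, player~1 obtains $(0,0,0)$. So no secure equilibrium has finite memory. Adding players with zero weights gives an example for each $n\ge3$.
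\end{example}

\subsection{Problems and Main Theorems}

Following~\cite{BMR14}, we ask three questions about a game $(\G,v_0)$. The number of players is part of the input and numbers are written in binary.

\begin{problem}\label{pb:exist}
Does the game have a secure equilibrium?
\end{problem}
\begin{problem}\label{pb:construct}
How much time is needed to construct one, and how much memory to play it?
\end{problem}
\begin{problem}\label{pb:constrained}
Given $\mu,\nu\in(\IQ\cup\{\pm\infty\})^n$, is there a secure equilibrium whose payoff $z$ satisfies $\mu\le z\le\nu$?
\end{problem}

\begin{theorem}\label{thm:exist}
Let $\mathcal M$ be a set of measures. The following are equivalent.
\begin{enumerate}
\item Every weighted game, with any number of players and all measures in $\mathcal M$, has a secure equilibrium from every vertex.
\item Either $\mathcal M$ contains no discounted sum, or every measure in $\mathcal M$ is a discounted sum or $\Inf$.
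\end{enumerate}
In particular, every multi-player mean-payoff game has a secure equilibrium.
\end{theorem}

\begin{theorem}\label{thm:construct}
If all players use $\MPInf$, or all use $\MPSup$, a secure equilibrium can be constructed in polynomial time with an oracle for zero-sum mean-payoff games. For $\MPSup$, memory $|V|+n$ suffices. For $\MPInf$, infinite memory may be necessary for every $n\ge3$.
\end{theorem}

The oracle returns values and optimal positional strategies. These can be computed in polynomial time by~\cite[Theorem~1]{Com26}, so the whole construction is polynomial. Its output is a description of polynomial size, from which each move can be computed in time polynomial in the sizes of the game and of the history.

\begin{theorem}\label{thm:constrained}
Problem~\ref{pb:constrained} is $\NP$-complete if all players use $\MPSup$, and $\Sigma_2^{\mathsf P}$-complete if all players use $\MPInf$. It is undecidable if one player uses $\MPInf$ and the others use $\MPSup$.
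\end{theorem}

Table~\ref{table} summarizes the results for mean payoffs.

\begin{table}
\centering
\begin{tabular}{|l|l|l|l|l|}
\hline
Measures & Existence & Memory & Construction & Problem~\ref{pb:constrained}\\
\hline
$\MPSup$ & always & $|V|+n$ & polynomial & $\NP$-complete\\
$\MPInf$ & always & infinite ($n\ge3$) & polynomial & $\Sigma_2^{\mathsf P}$-complete\\
both & always & infinite & ? & undecidable\\
\hline
\end{tabular}
\medskip
\caption{Secure equilibria in $n$-player mean-payoff games}\label{table}
\end{table}

\section{Zero-Sum Games}\label{sec:tools}

\subsection{Useful Background}

A zero-sum game with a tail measure has a value at each vertex, and both players have positional strategies that are optimal from all vertices~\cite{EM79,GZ05}. The \emph{attractor} of a player to a set is the set of vertices from which he can force a visit to it. He can do so positionally.

Consider a graph with vector weights. The \emph{mean} of a finite path is the average of its weights. For a play $\rho$, let $L(\rho)$, or just $L$, be the set of limit points of the means of its prefixes. It is nonempty and compact. The $\MPInf$ and $\MPSup$ of a coordinate are its minimum and maximum on $L$. For a nonempty strongly connected set $F$ of edges, let $P_F$ be the convex hull of the means of the simple cycles in $F$. This polytope is a linear image of the set of circulations on $F$ of total flow~$1$, so it is described by a linear program of polynomial size. A \emph{component} is a strongly connected component that contains a cycle. The next lemma is standard (see~\cite{ADMW09,UW11}).

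\begin{lemma}\label{lem:limit}
If $F$ is the set of edges that $\rho$ sees infinitely often, then $L(\rho)\subseteq P_F$. Conversely, for every strongly connected $F$ and finite nonempty $Q\subseteq P_F$, some play in $F$ sees each edge of $F$ infinitely often and satisfies $Q\subseteq L\subseteq\conv Q$.
\end{lemma}

\begin{proof}
The first claim follows by decomposing prefixes into simple cycles. For the second, write $q\in Q$ as a convex combination of the means of simple cycles $c$, with coefficients $\alpha_c$. Concatenate blocks, the $k$-th of which repeats each $c$ exactly $\fl{k\alpha_c/|c|}$ times and uses $O(1)$ further edges to connect the cycles and cover $F$. The means of this play converge to $q$. Now follow such plays for the points of $Q$ in turn, for durations each of which dwarfs all the earlier ones.\qed
\end{proof}

We record two consequences. First, for any $d$ tail measures, the plays from $v_0$ have a \emph{compact} set of payoff vectors. Indeed, $\LimInf$ and $\LimSup$ depend only on $F$, and the mean payoffs are attained at $d$ points of $L$. So the set is a finite union of continuous images of sets $(P_F)^d$. Second, if the graph is strongly connected with edge set $F$ and all players use $\MPInf$, the set of payoffs is the polytope
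\begin{equation}\label{eq:Y}
Y=\{y\mid \exists q^1,\dots,q^n\in P_F\ \ \forall j,k:\ y_j=q^j_j\le q^k_j\}.
\end{equation}
For $\MPSup$, the inequality is reversed.

\subsection{Conjunctions of Tail Conditions}

In the rest of this section there are two players, $A$ and $B$. We write $\G_\sigma$ for the game in which $A$ is bound to the positional strategy $\sigma$. We also give $A$ an additional power: before each move he announces a \emph{mode} from a finite set, and the edge played is annotated with it. He keeps this power in $\G_\sigma$. A set $\Omega$ of infinite sequences of annotated edges is \emph{stable} if membership does not depend on finite prefixes and every interleaving of two members is a member. With a single mode, the next lemma is Kopczy\'nski's~\cite{Kop06}, and the proof is the same.

\begin{lemma}\label{lem:stable}
Let $\Omega$ be stable. If $B$ can force $\Omega$ from $v$ in $\G_\sigma$ for every positional $\sigma$, then she can force $\Omega$ from $v$ in $\G$.
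\end{lemma}

\begin{proof}
We use induction on the number of edges. If $A$ has no choice of edges, there is nothing to prove. Otherwise, split the edges leaving some vertex $p$ of $A$ into two nonempty parts. This gives two games $\G_1,\G_2$, and by induction $B$ wins both from $v$. If she does not win $\G_k$ from $p$, then her winning strategy from $v$ in $\G_k$ never visits $p$, so it wins in $\G$.

Suppose that she wins both games from $p$. She follows her strategy for $\G_1$ until $p$ is reached. From then on she maintains one play from $p$ in each game. Whenever $A$ leaves $p$ by an edge of $\G_k$, she continues the $k$-th play until $p$ is reached again. Up to a finite prefix, the result is a member of $\Omega$ or an interleaving of two members.\qed
\end{proof}

For mean-payoff conditions alone, the next result is in~\cite{VCDHRR15}.

\begin{proposition}\label{prop:conj}
Let $\Phi$ be a finite conjunction of conditions $\varphi\ge0$, where each $\varphi$ is a tail measure applied to some weight function. From every vertex $v$, either $B$ can force $\Phi$, or $A$ has a positional strategy under which no play satisfies $\Phi$.
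\end{proposition}

\begin{proof}
Let $w_j$, $j\in I$, be the weight functions of the $\MPInf$ conditions, and let $w_s$, $s\in S$, be those of the $\MPSup$ conditions. Adding the zero function, we may assume $S\neq\emptyset$. We take $S$ as the set of modes. For an annotated sequence $(e_k,s_k)_k$, let $\sw(t)$ count the changes of mode among its first $t$ terms. Let $\Omega$ consist of the sequences that satisfy the $\LimInf$ and $\LimSup$ conditions and, for some constant $C$ and all $j\in I$,
\begin{equation}\label{eq:modes}
\sum_{k<t}w_{s_k}(e_k)\ge-C\sw(t)-o(t),\qquad \sum_{k<t}w_j(e_k)\ge-C\sw(t)-o(t).
\end{equation}
Passing to a subsequence cannot increase the number of changes of mode, so $\Omega$ is stable.

Assume that for every positional $\sigma$ some play from $v$ in $\G_\sigma$ satisfies $\Phi$. Fix $\sigma$ and such a play, and let $F$ be the set of edges it sees infinitely often. For each $s\in S$, it has a limit point $q^s$ that is nonnegative in coordinate $s$ and in all coordinates of $I$. By Lemma~\ref{lem:limit}, some play $\pi_s$ in $F$ sees all of $F$ infinitely often and has means converging to $q^s$.

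In $\G_\sigma$, player $B$ goes to $F$ and repeats the following. She reads the current mode $s$, takes a shortest path in $F$ to the point where she last left $\pi_s$ (initially its start), and plays the next edge of $\pi_s$. With $O(\sw(t)+1)$ exceptions, the first $t$ edges come from prefixes of the plays $\pi_s$ and are played in the corresponding mode. This gives~\eqref{eq:modes}. The edges seen infinitely often are exactly those of $F$. So $B$ forces $\Omega$ in $\G_\sigma$, and by Lemma~\ref{lem:stable} she forces it in $\G$.

Finally, let her apply this strategy to a fixed sequence of modes that cycles through $S$ in blocks, each dwarfing the earlier ones. Then $\sw(t)=o(t)$. The second inequality of~\eqref{eq:modes} gives the $\MPInf$ conditions. The first, taken at the ends of the blocks, gives the $\MPSup$ conditions.\qed
\end{proof}

\subsection{Cages}

Let $\psi$ be an affine function of the weight vectors, and let $K_1,\dots,K_m$ be convex sets with $\{\psi<0\}\subseteq K_k\subseteq\{\psi\le0\}$.

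\begin{definition}
A \emph{cage} is a nonempty set $U$ of vertices that $B$ cannot leave, together with positional strategies $\sigma_1,\dots,\sigma_m$ of $A$ that stay in $U$, such that $P_F\cap K_k=\emptyset$ for every $k$ and every component $F$ of $\G_{\sigma_k}$ inside $U$.
\end{definition}

\begin{proposition}\label{prop:cage}
\textup{(a)} From a vertex of a cage, $A$ can stay in the cage and force the following: either $\psi>0$ on $L$, or $\psi\ge0$ on $L$ and for each $k$ some $q\in L\setminus K_k$ has $\psi(q)=0$.

\noindent\textup{(b)} From a vertex that lies in no cage, $B$ can force that $L\subseteq K_k$ for some $k$.
\end{proposition}

\begin{proof}
(a) Player $A$ plays in phases $p=2,3,\dots$, using $\sigma_k$ in phase $p$ when $k\equiv p \pmod m$. The phase ends at the first time $t$ after its start at which two conditions hold:
\begin{itemize}
\item throughout $[t/p,t]$ the play was in this phase and in one component of $\G_{\sigma_k}$;
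\item the mean $q$ of the first $t$ edges has $\psi(q)\le1/p$.
\end{itemize}
If phase $p$ never ends, the first condition eventually always holds, so $\psi\ge1/p$ on $L$. Suppose that all phases end. Every cycle consistent with some $\sigma_k$ has a mean with $\psi\ge0$, so each phase contributes at least $-O(1)$ to the running sum of $\psi$. Only $o(t)$ phases begin before time $t$, so $\psi\ge0$ on $L$. Take a limit point $q$ of the means at the ends of the phases that use $\sigma_k$. It has $\psi(q)=0$ and lies in $P_F$ for a component $F$ of $\G_{\sigma_k}$ inside the cage. Hence $q\notin K_k$.

(b) Let $U$ be the set of vertices from which $B$ cannot force this objective. We show that $U$ is a cage if it is nonempty. Player $B$ cannot leave $U$, player $A$ can stay in it, and $B$ wins from no vertex of the subgame on $U$. Fix $k$. The condition $L\subseteq K_k$ is stable, because the limit points of an interleaving are convex combinations of limit points of its two parts. By Lemmas~\ref{lem:stable} and~\ref{lem:limit}, each $v\in U$ has a positional strategy $\sigma^v$ in $U$ under which every component $F$ reachable from $v$ has $P_F\cap K_k=\emptyset$.

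Order the vertices. At $u$, let $\sigma_k$ follow $\sigma^v$ for the first $v$ from which $u$ is reachable under $\sigma^v$. This $v$ never increases along a play, so it is constant on each component of $\G_{\sigma_k}$ in $U$. Thus $\sigma_k$ is as required.\qed
\end{proof}

\section{Existence of Secure Equilibria}\label{sec:exist}

\subsection{Tail Measures}

We prove a more general statement, in which the quantity that breaks ties is unrelated to the payoffs. This allows us to change the payoffs during an induction. Let $\theta$ be a finite sum of tail measures, applied to arbitrary weight functions. A \emph{$\theta$-equilibrium} is a profile in which no player $i$ has a deviation that increases $f_i$, or that preserves $f_i$ and decreases $\theta$. For $\theta=f_1+\dots+f_n$, every $\theta$-equilibrium is secure.

\begin{proposition}\label{prop:theta}
If all players have tail measures, there is a $\theta$-equilibrium from every vertex $v_0$.
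\end{proposition}

\begin{proof}
We use induction on $|E|$. Let $\Val_i(v)$ be the value of the zero-sum game in which $i$ maximizes $f_i$ against the coalition. It is the maximum of the values of the successors if $v\in V_i$, and their minimum otherwise. To \emph{punish} $i$ is to switch to an optimal strategy of the coalition in this game. In a $\theta$-equilibrium with outcome $\rho$,
\begin{equation}\label{eq:nash}
\Val_i(v)\le f_i(\rho)\quad\text{for every $v$ that $i$ can reach against the others' strategies,}
\end{equation}
since $i$ could go to $v$ and then play optimally. This includes the vertices of $\rho$.

\smallskip\noindent\emph{Case 1: some edge $(u,u')$ with $u\in V_i$ has $\Val_i(u')<\Val_i(u)$.}
Deleting it does not change $\Val_i$. Take a $\theta$-equilibrium of the smaller game, with outcome $\rho$, and punish $i$ if he ever uses this edge. He then gets at most $\Val_i(u')<\Val_i(u)\le f_i(\rho)$, by~\eqref{eq:nash}. All other deviations stay in the smaller game.

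\smallskip
Assume from now on that Case~1 does not apply. Then each $\Val_i$ is nondecreasing along all edges and constant along those of player $i$. Put
\[
g_i(\rho)=f_i(\rho)-\lim_k\Val_i(\rho_k).
\]
This is the measure of player $i$ applied to the weights $r_i(u,u')-\Val_i(u)$. So $g_i$ and $-g_i$ are tail measures. Let $\G^i$ be the game restricted to the edges that preserve $\Val_i$, and let $\Phi_i$ be the condition
\[
g_i\le0\quad\text{and}\quad g_j\ge0\ \text{ for all }j\ne i.
\]

\smallskip\noindent\emph{Case 2: for every $i$, the coalition can force $\Phi_i$ in $\G^i$ from every vertex of $V_i$ with at least two successors.}
Let $C$ be the set of plays from $v_0$ with $g_j\ge0$ for all $j$. It contains the outcome of the players' optimal positional strategies. By compactness, some $\rho\in C$ minimizes $\theta$ on $C$. The players follow $\rho$, and if $i$ deviates at a vertex $u$, the coalition forces $\Phi_i$ in $\G^i$. The resulting play $\rho'$ has $f_i(\rho')\le\Val_i(u)\le f_i(\rho)$. If $f_i(\rho')=f_i(\rho)$, then $g_i(\rho')=0$. In that case $\rho'\in C$, and so $\theta(\rho')\ge\theta(\rho)$.

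\smallskip\noindent\emph{Case 3: the coalition cannot force $\Phi_i$ in $\G^i$ from some $u\in V_i$ with at least two successors.}
By Proposition~\ref{prop:conj}, player $i$ has a positional strategy $\sigma$ in $\G^i$ under which no play from $u$ satisfies $\Phi_i$. Let $W$ be the set of vertices reachable from $u$ in $\G^i_\sigma$. No play from $W$ in $\G^i_\sigma$ satisfies $\Phi_i$.

Define a game $\G'$ as follows. At the vertices of $W\cap V_i$, keep only the edges chosen by $\sigma$. On all edges with source in $W$, replace the weight of player $i$ by a constant $M>\max_v\Val_i(v)$. Keep the other weights and $\theta$ unchanged. Primes will refer to $\G'$.

Every edge of $\G'$ that leaves $W$ strictly increases $\Val_i$. Hence each play of $\G'$ either eventually stays in $W$, and then $f'_i=M$, or eventually avoids $W$, and then $f'_i=f_i$. We claim that
\begin{equation}\label{eq:raise}
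\Val'_j\ge\Val_j\ \text{ for }j\neq i,\qquad \Val'_i>\Val_i\ \text{ on }W.
\end{equation}
The first inequality holds because only edges of $i$ were deleted. For the second, let $i$ start at $v\in W$, and follow $\sigma$ in $W$ and an optimal positional strategy of $\G$ elsewhere. He gets either $M$, or at least the final value of $\Val_i$ along a play that has left $W$. That value is one of the finitely many values above $\Val_i(v)$.

The game $\G'$ has fewer edges, so it has a $\theta$-equilibrium. Let $\rho$ be its outcome. In $\G$ we use the same profile, changing only the reaction to a deviation of $i$. The deviations of the other players remain unprofitable.

Suppose first that $\rho$ eventually stays in $W$. By~\eqref{eq:nash} in $\G'$ and~\eqref{eq:raise}, we have $g_j(\rho)\ge0$ for all $j\ne i$. A suffix of $\rho$ is a play from $W$ in $\G^i_\sigma$, so it violates $\Phi_i$. Therefore $g_i(\rho)>0$, and $f_i(\rho)>\Val_i(\rho_k)$ for all $k$. It suffices to punish $i$ as soon as he deviates.

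Suppose now that $\rho$ eventually avoids $W$, so that $f'_i(\rho)=f_i(\rho)$. If $i$ deviates at $\rho_k$, the others keep their strategies until the first position $l\ge k$ at which the play is at a vertex $v\in W$. From there on they punish him. If there is no such position, the play is a play of $\G'$ with $f_i=f'_i$, so the deviation is not profitable. Otherwise the history up to position $l$ lies in $\G'$, and by~\eqref{eq:raise} and~\eqref{eq:nash} player $i$ gets at most $\Val_i(v)<\Val'_i(v)\le f_i(\rho)$.\qed
\end{proof}

\subsection{Discounted Sums}

\begin{proposition}\label{prop:usc}
If the measure of each player is a discounted sum or $\Inf$, there is a secure equilibrium from every vertex $v_0$.
\end{proposition}

\begin{proof}
We define decreasing trees $T_\alpha$ without leaves, indexed by ordinals. The tree $T_0$ consists of all histories from $v_0$. Let $\Val^\alpha_i(h)$ be the value for $f_i$ of the zero-sum game played in $T_\alpha$ after the history $h$. Optimal strategies exist, by compactness for discounted sums and by determinacy of closed games for $\Inf$. To obtain $T_{\alpha+1}$, remove every move by which a player $i$ strictly decreases $\Val^\alpha_i$, together with its subtree. At limit ordinals take the intersection, which has no leaves because branching is finite. Eventually $T_{\gamma+1}=T_\gamma$.

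Along a branch of $T_{\alpha+1}$, each $\Val^\alpha_i$ is nondecreasing. Since $f_i$ is upper semicontinuous, every branch of $T_{\alpha+1}$ through $h$ has $f_i\ge\Val^\alpha_i(h)$. In particular, $\Val^\alpha_i\le\Val^\beta_i$ on $T_\beta$ when $\alpha<\beta$.

We claim that from $h\in T_\beta$ the coalition can force $f_i\le\Val^\beta_i(h)$, with strict inequality if the play leaves $T_\beta$. It plays optimally in $T_\beta$. If $i$ leaves at $h'$, by a move to $h'v$ that was removed from $T_\alpha$ with $\alpha<\beta$, then
\[
\Val^\alpha_i(h'v)<\Val^\alpha_i(h')\le\Val^\beta_i(h')\le\Val^\beta_i(h).
\]
So the claim follows by induction on $\beta$.

Among the branches of $T_\gamma$, choose $\rho$ to minimize first the sum of the discounted payoffs, which is continuous, and then the sum of the $\Inf$ payoffs, which has finite range. The players follow $\rho$ and answer a deviation with the strategy of the claim for $\beta=\gamma$. As $\Val_i^\gamma\le f_i(\rho)$ along $\rho$, a profitable deviation would give a branch of $T_\gamma$ whose payoff is at most that of $\rho$ and different from it. This contradicts the choice of $\rho$.\qed
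\end{proof}

\begin{proof}[of Theorem~\ref{thm:exist}]
Suppose that $\mathcal M$ contains no discounted sum. For each player with measure $\Inf$ or $\Sup$, record the least or greatest weight seen so far in the vertex and use it as his new weight. His measure becomes $\LimInf$ and no payoff changes. Now apply Proposition~\ref{prop:theta}. The other case of~(2) is Proposition~\ref{prop:usc}.

If~(2) fails, then $\mathcal M$ contains some $\Disc^\lambda$ and one of $\Sup$, $\LimInf$, $\LimSup$, $\MPInf$, $\MPSup$. Give the latter measure to player~1 and $\Disc^\lambda$ to player~2. Player~1 owns two vertices $v_0,v_1$. The loop on $v_0$ has weight $(0,0)$, while the edge $(v_0,v_1)$ and the loop on $v_1$ have weight $(1,1)$. Staying in $v_0$ forever gives $(0,0)$, and leaving after $k$ loops gives $(1,\lambda^k)$. Player~1 can improve on each of these payoffs, so there is no secure equilibrium.\qed
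\end{proof}

\section{Construction of Secure Equilibria}\label{sec:construct}

The proof of Proposition~\ref{prop:theta} solves games with conjunctions of mean-payoff conditions, which are $\mathsf{coNP}$-hard~\cite{VCDHRR15}. To prove Theorem~\ref{thm:construct} we therefore need other arguments. The last claim of the theorem is Example~\ref{ex:memory}. We assume that the weights are integers, and polynomial time always allows calls to the oracle.

\subsection{$\MPSup$ Games}

Here the construction of~\cite{BMR14} can be adapted. For each $i$, solve the mean-payoff game with weights $Mr_i-\sum_{j\ne i}r_j$. We take $M$ of polynomial bit length and so large that the means $q$ of simple cycles are ordered lexicographically by $(q_i,-\sum_{j\ne i}q_j)$. Let every player follow his optimal positional strategy. The outcome ends in a simple cycle, say of mean $z$.

From a vertex of the outcome, the optimal positional strategy of the coalition against $i$ only allows simple cycles with means in the convex set
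\[
H=\Big\{q\;\Big|\; q_i<z_i,\ \text{ or }\ q_i=z_i\text{ and }\sum_jq_j\ge\sum_jz_j\Big\}.
\]
Hence $L\subseteq H$. If the payoff $y$ has $y_i\ge z_i$, take $q\in L$ with $q_i=y_i$. Then $y_i=z_i$ and $\sum_jy_j\ge\sum_jq_j\ge\sum_jz_j$. So the coalition holds $i$ to $z$, and Lemma~\ref{lem:outcome} applies. Each player needs an initial state, at most $|V|$ states to remember the previous vertex, and $n-1$ states to remember who deviated.

\subsection{$\MPInf$ Games}

Write $x\le_i y$ if $(x_i,-x_1,\dots,-x_n)$ is lexicographically at most $(y_i,-y_1,\dots,-y_n)$. This total order extends $\prec_i$. For $j\ne i$, let
\[
K_j(z)=\{q\mid q_i<z_i,\ \text{ or }\ q_i=z_i\text{ and }q_j>z_j\}.
\]
A play with $L\subseteq K_j(z)$ has its payoff in $K_j(z)$, so it is no improvement on $z$ for player~$i$. These sets involve only two coordinates. They suffice to handle a deviator except when there is an exact tie, and we shall resolve ties by convexity.

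The algorithm gradually turns vertices into \emph{terminals}. A terminal has a loop as its only edge and carries a \emph{label} in $\IQ^n$. Initially there are none.

\paragraph{Ranks.}
Fix a player $i$. A \emph{trap} is a nonempty set $D$ of vertices that $i$ cannot leave and in which the coalition can stay. A \emph{$z$-cage in $D$} is a cage without terminals in the subgame on $D$, where $A$ is player $i$, $\psi(q)=q_i-z_i$, and the convex sets are the $K_j(z)$, $j\ne i$. Their complements are convex too. So the condition on $\sigma_j$ just says that no simple cycle it allows has its mean in $K_j(z)$. By Proposition~\ref{prop:cage}(a), in a $z$-cage player $i$ can force a payoff $y$ with $y_i>z_i$, or with $y_i=z_i$ and $y\le z$. In both cases $y\ge_iz$.

\begin{lemma}\label{lem:compute}
Given $D$ and $z$, one can compute in polynomial time either a $z$-cage in $D$, or a positional strategy of the coalition in $D$ under which every play reaches a terminal or has $L\subseteq K_j(z)$ for some $j$. If $D$ has a $z$-cage for some $z$, then there is a $\le_i$-greatest such $z$. Each of its coordinates is a coordinate of the mean of a simple cycle, and it can be computed in polynomial time.
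\end{lemma}

\begin{proof}
For $M$ large, of polynomial bit length, a simple cycle has its mean in $K_j(z)$ if and only if it is negative for the weights $M(r_i-z_i)-(r_j-z_j)$. Remove from $D$ the attractor of the coalition to the terminals. Then, as long as one of these mean-payoff games has negative values in what remains, remove the attractor of the coalition to the vertices of negative value. If some vertices survive, they form a $z$-cage. Otherwise the strategies used for the removals combine into the required strategy, since a play can only move to parts that were removed earlier. The two outcomes exclude each other by Proposition~\ref{prop:cage}(a).

Now optimize the coordinates of $z$ in the order given by $\le_i$, setting those not yet fixed above all weights. There are finitely many choices of a set and positional strategies, and each bounds the current coordinate by weak comparisons with means of simple cycles. Once $z_i$ is maximal, $z_j$ is bounded below. Otherwise some $\sigma_j$ would allow only cycles with $q_i>z_i$, and $z_i$ could be increased. So each optimum is attained at the mean of a simple cycle. Its denominator is at most $|V|$, and binary search finds it.\qed
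\end{proof}

We extend the order $\le_i$ by giving each vector $z$ an immediate successor $z^+$, and we put $\fl{z^+}=\fl{z}=z$. The \emph{rank} $\rk_i(D)$ of a trap is the greatest among the labels of its terminals and the elements $z^+$ such that $D$ has a $z$-cage. A trap without terminals is a $z$-cage when $z_i$ is small enough, so the rank is defined. Put
\[
R_i(v)=\min\{\rk_i(D)\mid D\text{ is a trap containing }v\}.
\]
Ranks of player $i$ are always compared in the extended order $\le_i$. We use the following immediate fact.
\begin{quote}
$(\ast)$ If $D'\subseteq D$ are traps and a $z$-cage $U$ in $D$ meets $D'$, then $U\cap D'$ is a $z$-cage in $D'$.
\end{quote}

\begin{lemma}\label{lem:rank}
\textup{(a)} For every $c$, the set $\{v\mid R_i(v)\le c\}$ is empty or is a trap of rank at most $c$. At a terminal, $R_i$ equals the label.

\noindent\textup{(b)} $R_i$ does not decrease along the edges of the other players.

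\noindent\textup{(c)} $R_i$ can be computed in polynomial time.

\noindent\textup{(d)} Let $S$ be a bottom component without terminals, on which $R_i$ is constant with $\fl{R_i}=z^i$. Then $z^i$ has polynomial size, and from every vertex of $S$ player $i$ can force a payoff $y\ge_iz^i$.
\end{lemma}

\begin{proof}
(a) A union of traps is a trap, and by $(\ast)$ its rank is at most the greatest of their ranks. A terminal is a trap on its own.

(b) Let $(u,u')$ be an edge with $u\notin V_i$, and let $D$ be a trap containing $u'$ but not $u$. Then $D\cup\{u\}$ is a trap, and each of its cages meets $D$. By $(\ast)$ its rank is at most $\rk_i(D)$.

(c) Put $D_0=V$. While $D_k$ is nonempty, let $U_k$ be a cage or a terminal that realizes $\rk_i(D_k)$. Let the \emph{layer} $A_k$ be the attractor of $i$ to $U_k$ inside $D_k$, and put $D_{k+1}=D_k\setminus A_k$. Every nonempty $D_k$ is a trap. We claim that
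\begin{equation}\label{eq:layers}
R_i(v)=\min_{l\le k}\rk_i(D_l)\qquad\text{for }v\in A_k .
\end{equation}
The inequality $\le$ is clear. Conversely, let $D$ be a trap containing $v$, and let $A_l$ be the first layer that it meets. Then $l\le k$ and $D\subseteq D_l$. Following the attractor inside $D$, we see that $D$ meets $U_l$. By $(\ast)$, $\rk_i(D)\ge\rk_i(D_l)$.

(d) If a trap meets $S$, intersecting it with $S$ gives a trap of no greater rank. So $R_i$ on $S$ is the rank of a trap without terminals, and Lemma~\ref{lem:compute} bounds the size of $z^i$. In each layer $A_k$, player $i$ moves to $U_k$ and then plays as in Proposition~\ref{prop:cage}(a). The others can leave a layer only for an earlier one. So the play ends in some $U_k$ that meets $S$, and by~\eqref{eq:layers} this is a $z$-cage with $z\ge_iz^i$.\qed
\end{proof}

\paragraph{The algorithm.}
Starting from $\G_0=\G$, we obtain $\G_{k+1}$ from $\G_k$ by the first of the following operations that applies. The ranks are recomputed at each step.
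\begin{enumerate}
\item \emph{Deletion.} If some edge $(u,u')$ with $u\in V_i$ has $R_i(u')<R_i(u)$, delete it. The vertex $u$ keeps a successor in its layer.
\item \emph{Closing.} Otherwise every $R_i$ is nondecreasing along all edges. Take a bottom component $S$ that is not a terminal. Each $R_i$ is constant on $S$, say with $\fl{R_i}=z^i$. Let $Y$ be the set~\eqref{eq:Y} of payoffs of plays in $S$, and put
\[
Z=\{y\in Y\mid y\ge_iz^i\text{ for all }i\}.
\]
This set is convex. It is nonempty, because all players can use their strategies from Lemma~\ref{lem:rank}(d) together. If $Z$ is a single point, let $x$ be that point. Otherwise choose $x\in Z\setminus\{z^1,\dots,z^n\}$. Turn every vertex of $S$ into a terminal with label $x$.
\end{enumerate}
After at most $|E|+|V|$ steps we reach a game $\G_m$ in which neither operation applies.

The point $x$ is found by linear programming. For each $i$, list the inequalities $y_i\ge z^i_i$ and then $y_j\le z^i_j$, in the order of $\le_i$. Let $Q$ be $Y$ cut by the first inequality of each list. Whenever the last inequality imposed from some list is tight on all of $Q$, impose the next one from that list, if there is one. Throughout, $Z\subseteq Q$. At the end, the relative interior of $Q$ is contained in $Z$. So either $Q$ is a point, or one of any $n+1$ points of its relative interior can serve as $x$. By Lemma~\ref{lem:rank}(d), the labels have polynomial size.

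Write $R_i^k$ for $R_i$ in $\G_k$.

\begin{lemma}\label{lem:mono}
For all $i$ and $v$, the sequence $\fl{R_i^k(v)}$ is nondecreasing in $k$.
\end{lemma}

\begin{proof}
Take the layers of $\G_k$ for player $i$, and repeat the proof of the lower bound in~\eqref{eq:layers} for a trap $D\ni v$ of $\G_{k+1}$. The only edges of $i$ that this proof needs belong to the attractor and cage strategies. They stay in one layer, where $R^k_i$ is constant, so a deletion does not remove them. Deleting an edge of another player does not affect the proof either.

After a closing, the proof is unchanged unless $D$ contains a vertex $u\in S$ of the first layer that it meets. In that case the rank of $D$ is at least $x\ge_i\fl{R^k_i(u)}\ge_i\fl{R^k_i(v)}$.\qed
\end{proof}

\begin{lemma}\label{lem:hold}
Let $z\in\IQ^n$. If $R_i^k(v)\le z$, then the coalition holds $i$ to $z$ from $v$ in the original game $\G$.
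\end{lemma}

\begin{proof}
We use induction on $k$. First consider an edge $(u,u')$ of player $i$ that was deleted at a step $l<k$, where $\fl{R^k_i(u)}\le_iz$. Lemma~\ref{lem:mono} gives $R^l_i(u')<R^l_i(u)\le z^+$, that is, $R^l_i(u')\le z$. So if $i$ takes such an edge, the induction hypothesis applies at $u'$.

The set $D=\{R^k_i\le z\}$ is a trap of $\G_k$ of rank at most $z$, so it has no $z$-cage. The coalition follows the strategy of Lemma~\ref{lem:compute} in $D$. We have dealt with deleted edges. If the play takes none and reaches no terminal, then $L\subseteq K_j(z)$ for some $j$, as desired.

Suppose that the play reaches a terminal $u\in D$. It was created at a step $l<k$ by closing a component $S$, and its label $x$ satisfies $z^i\le_ix\le_iz$. If $z^i\neq z$, then $R^l_i(u)\le z$ and the induction hypothesis applies. Otherwise $z^i=x=z$, and the choice of $x$ implies $Z=\{z\}$. Now every player $j\neq i$ follows his strategy from Lemma~\ref{lem:rank}(d) in $\G_l$. If $i$ takes an edge deleted before step $l$, we conclude as in the first paragraph, because $\fl{R^l_i}=z$ on $S$. If he does not, the payoff $y$ lies in $Y$ and satisfies $y\ge_jz^j$ for all $j\ne i$. Then $z\prec_iy$ would imply $y\in Z\setminus\{z\}$, which is impossible.\qed
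\end{proof}

\begin{proof}[of Theorem~\ref{thm:construct} for $\MPInf$]
All bottom components of $\G_m$ are terminals. Take a path in $\G_m$ from $v_0$ to a terminal, and let $z$ be its label. Extend the path to a play $\rho$ of $\G$ with payoff $z$, inside the component whose closing created this terminal. Each $R^m_i$ is nondecreasing along the edges of $\G_m$ and equals $z$ on that component. Hence $R^m_i\le z$ at all vertices of $\rho$. By Lemmas~\ref{lem:hold} and~\ref{lem:outcome}, $\rho$ is the outcome of a secure equilibrium.

This equilibrium is described by the finite path, $n$ rational circulations that realize $z$, the games $\G_k$, and polynomially many positional strategies. They are combined by the explicit rules in the proofs of Lemma~\ref{lem:limit}, Proposition~\ref{prop:cage}(a) and Lemma~\ref{lem:hold}. All these data are computed in polynomial time.\qed
\end{proof}

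\section{Constrained Existence of Secure Equilibria}\label{sec:constrained}

\subsection{Upper Bounds}

Fix a player $i$ and a vector $z$.

For $\MPInf$, apply Proposition~\ref{prop:cage} with $A$ equal to player $i$ and $\psi(q)=q_i-z_i$. As convex sets take the $K_j(z)$, $j\ne i$, together with
\[
K_0(z)=\{q\mid q_i<z_i,\ \text{ or }\ q_i=z_i\text{ and }q\ge z\}.
\]
If $L$ lies in one of these sets, so does the payoff $y$, and then $z\not\prec_iy$. The conclusion of part~(a) gives either $y_i>z_i$, or $y_i=z_i$, $y\le z$ and $y\not\ge z$. So \emph{the coalition holds $i$ to $z$ from $v$ if and only if $v$ lies in no cage.}

For $\MPSup$, let $A$ be the coalition and $\psi(q)=z_i-q_i$. Take the sets
\[
K'_j(z)=\{q\mid q_i>z_i,\ \text{ or }\ q_i=z_i,\ q\le z\text{ and }q_j<z_j\},\qquad j\ne i.
\]
If $L\subseteq K'_j(z)$, then $z\prec_iy$. The conclusion of part~(a) gives $y_i\le z_i$, and it shows that $y_i=z_i$ and $y\le z$ together imply $y=z$. So \emph{the coalition holds $i$ to $z$ from $v$ if and only if $v$ lies in a cage.}

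For rational $z$, a proposed cage can be verified in polynomial time by linear programming. The same is true, by~\eqref{eq:Y}, of the existence of a play from $v_0$ with payoff $z$ inside a given set $X$ of vertices.

It remains to bound the size of $z$. By Lemma~\ref{lem:outcome}, the payoffs of secure equilibria form a Boolean combination of projections of polynomial-size systems of weak and strict linear inequalities. We use two standard facts~\cite[Section~10.2]{Sch86}, treating strict inequalities with a common slack variable. Such a projection is defined by inequalities each of polynomial size. A solvable system of such inequalities, however many there are, has a rational solution of polynomial size. So if a suitable $z$ with $\mu\le z\le\nu$ exists, there is one of polynomial size.

The algorithm guesses $z$ and $X$ and checks that the play exists. For $\MPSup$ it also guesses, for each $i$ and each $v\in X$, a cage containing $v$. This is in $\NP$. For $\MPInf$ it checks universally that, for each $i$, no cage meets $X$. This is in $\Sigma_2^{\mathsf P}$.

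\subsection{Lower Bounds}

We allow parallel edges, since subdividing every edge into two edges of the same weight removes them and changes no mean payoff.

All three reductions use the same frame. Let $H$ be a game in which only players~1 and~2 move, and in which their weights are zero. From $v_0$, player~1 moves either to a vertex $v_1$ or to a vertex $e$ of player~2. From $e$, player~2 enters $H$ or moves to a sink $\top$, whose loop has weight~$1$ for both of them. The only constraint is $z_2\le0$. The outcome of a secure equilibrium that meets it cannot visit $e$. Moreover, going to $\top$ does not hold player~1 to a payoff with $z_1=0$.

Unless stated otherwise, $v_1$ is a sink with zero weights. In that case the instance is positive if and only if player~2 can prevent in $H$ all payoffs $y$ with $y\le0$ and $y\ne0$. We say that player~1 \emph{gains} if the payoff is of this form.

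\paragraph{$\NP$-hardness for $\MPSup$.}
Let $\varphi$ be a CNF formula. We add a player for each literal, and one more player whose weight is $-1$ throughout $H$. In each round of $H$, player~1 picks a clause and player~2 picks a literal $\ell$ of it. This gives weight $1$ to $\ell$ and $-1$ to $\neg\ell$.

If $\varphi$ is satisfiable, player~2 picks only literals of a fixed model. Then some literal has a positive payoff, and player~1 does not gain. Otherwise player~1 uses the \emph{balancing} strategy. He regards a variable as true when the running sum of its positive literal is positive, and he picks a clause that is false under this assignment. All running sums of literals stay in $\{-1,0,1\}$, so he gains.

\paragraph{$\Sigma_2^{\mathsf P}$-hardness for $\MPInf$.}
Let $\varphi$ be a CNF formula in the variables $a_1,\dots,a_m$, with $m\ge1$, and $b_1,\dots,b_p$. It is $\Sigma_2^{\mathsf P}$-hard to decide whether some assignment $\alpha$ of the $a$-variables makes $\varphi(\alpha,\cdot)$ unsatisfiable. We add a player for each literal, and a player~3 whose weights are all zero. The sink $\top$ gives $1$ to everybody except player~3.

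The vertex $v_1$ starts a cycle of $m$ gadgets. In the $k$-th, player~3 chooses $\ell\in\{a_k,\neg a_k\}$ and moves to a vertex of player $\ell$, who receives weight $2m$. Player $\ell$ then moves to the next gadget or to $\top$. All other weights on this cycle are zero.

An outcome with $z_2\le0$ stays on the cycle, and every literal that it visits needs payoff at least~$1$. Since $z\ge0$ and $z_{a_k}+z_{\neg a_k}\le1$, it visits exactly one literal per variable. Its payoff is thus the vector $z^\alpha$ that gives $1$ to the literals of an assignment $\alpha$ and $0$ to all other players. Conversely, on such a play no literal profits from moving to $\top$, as this keeps his own payoff and raises that of player~2. For the same reason, a deviation of player~3 can be answered by moving to $\top$. So the instance is positive if and only if, for some $\alpha$, player~2 holds player~1 to $z^\alpha$ in $H$.

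In $H$, the default weights are $1$ for the $a$-literals and $0$ for the other players. For each $a$-literal $\ell$ there is a sink $\bot_\ell$, which gives $1/2$ to $\ell$, $-1$ to the other literals, and $0$ to players~1, 2 and~3. Player~1 prefers its payoff to $z^\alpha$ exactly when $\ell$ is true under $\alpha$. At the initial vertex of $H$, he starts one of two kinds of round.
\begin{itemize}
\item He \emph{names} an $a$-literal $\ell$. Player~2 then moves to $\bot_\ell$ or back to the initial vertex. Both edges of the round have weight $0$ for $\neg\ell$.
\item He lets player~2 pick a clause, and then picks a literal $\ell$ of it. An $a$-literal leads to $\bot_\ell$. A $b$-literal leads back to the initial vertex, with weight $1$ for $\ell$ and $-1$ for $\neg\ell$.
\end{itemize}

Suppose that $\varphi(\alpha,\cdot)$ is unsatisfiable. Player~2 moves to $\bot_\ell$ exactly when a false $\ell$ is named, and he picks clauses by the balancing strategy, with the $a$-variables fixed to $\alpha$. The play either ends in the sink of a false literal or has a payoff $y\ge z^\alpha$. So he holds player~1 to $z^\alpha$.

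Suppose instead that $\alpha$ extends to a model of $\varphi$. Player~1 names and picks only literals of this model. He cycles through $m+1$ kinds of phase, each phase dwarfing the earlier ones. In $m$ of them he keeps naming one true $a$-literal, and in the last he plays clause rounds. If a sink is reached, it belongs to a true literal. Otherwise the naming phases ensure $y\le z^\alpha$, and the clause phases give some false $b$-literal a negative payoff. In both cases $z^\alpha\prec_1y$.

\subsection{Undecidability for Mixed Mean Payoffs}

A probabilistic automaton has a finite set $S$ of states, an initial state $s_0$, a set $S_f$ of accepting states, and a rational stochastic matrix $M_a$ for each letter $a$. It is undecidable whether some nonempty word is accepted with probability greater than $1/2$~\cite{Paz71,GO10}. We build $H$ so that player~1 can force a gain exactly when there is such a word.

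\paragraph{Attempts.}
A play of $H$ is a sequence of \emph{attempts} to simulate the automaton. We describe an attempt with real registers $m$ and $c$ and two \emph{banks} $x^0,x^1\in\IR^{S\cup\{*\}}$, all zero at its start. The registers serve only to define the weights and are not stored in the graph.

Player~1 first repeats a loop that adds $1$ to $m$ and to $x^0_{s_0}$. Then he plays rounds. In each round one bank $x$ is the source and the other bank $x'$ is the target. The first source is $x^0$, and the roles alternate. In a round he chooses a letter $a$, and then repeats the following loops as he wishes:
\begin{itemize}
\item for $s\in S$, subtract $1$ from $x_s$ and add $M_a(s,s')$ to each $x'_{s'}$;
\item subtract $1$ from $x_*$;
\item add $1$ to $x'_*$ and to $c$.
\end{itemize}
After the round, player~2 may call one of the \emph{tests}
\[
x'_*-2\sum_{s\in S\cup\{*\}}\varepsilon_sx_s,\qquad \varepsilon\in\{-1,1\}^{S\cup\{*\}} .
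\]
If he does not, player~1 starts a new round or calls the \emph{final test}
\[
\sum_{s\in S_f}x'_s-m/2-2c.
\]
There are finitely many tests, and each is a linear form in the registers.

\begin{lemma}\label{lem:tests}
Suppose that no nonempty word is accepted with probability greater than $1/2$. If all tests available to player~2 in an attempt were positive, then the final test is at most~$0$.
\end{lemma}

\begin{proof}
Let the rounds have letters $a_1,\dots,a_N$. Let $\delta_t$ be the $\ell_1$-norm of the source after round $t$, with $\delta_0=0$, and let $c_t$ be the increase of $c$ in that round. Since the tests are positive, $2\delta_t<x'_*\le\delta_{t-1}+c_t$. Summing over $t$ gives $\sum_t\delta_t\le c$.

Let $X_t$ and $e_t$ be the $S$-parts of the target and of the source after round $t$. Put $X_0=m\mathbf 1_{s_0}$ and $e_0=0$. Then
\[
X_t=e_{t-1}+(X_{t-1}-e_t)M_{a_t}.
\]
Stochastic matrices do not increase the $\ell_1$-norm of row vectors. So $X_N$ is within $\sum_t(\delta_{t-1}+\delta_t)\le2c$ of $X_0M_{a_1}\cdots M_{a_N}$. Its mass on $S_f$ is therefore at most $m/2+2c$.\qed
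\end{proof}

\paragraph{Weights.}
We use \emph{counters} $g$, $d_1$, $d_2$, and $u_\tau$ for each test $\tau$. They are never reset. Each edge of an attempt up to the call adds $-C$ to $g$ and $C+\Delta\tau$ to each $u_\tau$. Here $\Delta\tau$ is the change of $\tau$ along the edge, and the constant $C$ exceeds all $|\Delta\tau|$.

Once $\tau$ is called, player~1 repeats a \emph{test loop} that adds $1$ to $g$ and $-1$ to $u_\tau$. During this loop, the increase of $g+u_\tau$ since the start of the attempt equals the value of $\tau$ at the call. The play then visits two vertices of player~2 in succession. At the $k$-th he may \emph{wait}, on a loop that adds $1$ to $d_k$. Then the next attempt begins.

Each counter is a player whose weights are the opposites of its increments. The player $g$ uses $\MPInf$, and everyone else uses $\MPSup$. Call the value of a counter divided by the elapsed time its \emph{average}. Player~1 gains if and only if the average of $g$ has $\limsup\ge0$, the average of every other counter has $\liminf\ge0$, and one of these inequalities is strict.

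\paragraph{Correctness.}
Suppose that a word of length $N$ is accepted with probability $P>1/2$. Choose an integer $m_0$ that clears the denominators of all the distributions along this word and satisfies $m_0(P-1/2)\ge2N+1$. In an attempt that starts at time $T$, player~1 puts $\Lambda=T+2$ and loads $m=\Lambda m_0$. He follows the word, and in each round he empties the source and adds $\Lambda$ to $x'_*$. Any test that is called has value at least $\Lambda$.

He repeats the test loop as long as the increase of $u_\tau$ in this attempt remains nonnegative. This ends by time $O(\Lambda)$, and the attempt has then added at least $\Lambda-1$ to $g$. No counter other than $g$ is ever negative. If there are infinitely many attempts, the average of $g$ has a positive $\limsup$. Otherwise player~2 waits forever, so the average of $g$ tends to $0$ and that of some $d_k$ tends to~$1$. In both cases player~1 gains.

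Now suppose that there is no such word. Player~2 calls a test of value at most~$0$ whenever he can. By Lemma~\ref{lem:tests}, every test that is called has value at most~$0$. In the $k$-th attempt, he waits at each of his two vertices for $k$ times the elapsed time.

Assume that player~1 gains. No attempt lasts forever, for otherwise the average of $g$ would tend to $-C$, or that of some $u_\tau$ to $-1$. Because of the waits, $0$ is a limit point of the average of every counter. So the strict inequality must be the one for $g$. The waits also ensure that $g$ and all $u_\tau$ are $o(T)$ at the starting times $T$ of the attempts. Hence $g+u_\tau\le o(t)$ at all times $t$ in a test loop for $\tau$. Since $u_\tau\ge-o(t)$, we get $g\le o(t)$ at those times. But $g$ increases only in test loops, so its average has $\limsup\le0$, a contradiction.

This completes the proof of Theorem~\ref{thm:constrained}.

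\section{Conclusion}\label{sec:conclusion}

We have determined which combinations of the classical measures guarantee a secure equilibrium, for any number of players. For each of the two mean payoffs we have also given a polynomial-time construction and the exact complexity of constrained existence.

Some questions remain. We do not know whether an equilibrium can be constructed in polynomial time when both mean payoffs occur in one game. Our lower bounds for Problem~\ref{pb:constrained} use an unbounded number of players, and we have not determined its complexity for three players. Finally, we make no progress on Problem~\ref{pb:constrained} for discounted sums. As shown in~\cite{BMR14}, already with two players it is at least as hard as the open target discounted-sum problem~\cite{BHO15}.

\end{document}
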